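# Successive transitions and paired superfluidity in a lattice model of ³He films: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $Z_2\times U(1)\times SO(n)$ lattice model of a thin ³He film is treated rigorously; ³He itself has $n=3$. For every sufficiently large $n$, the model is proved to have a normal phase, a pure chiral phase, and a paired superfluid phase with disordered spin. The chiral transition temperature exceeds the superfluid one by at least 8%. For every $n\ge3$, chiral long-range order and algebraic phase order are proved at low temperature. Strict separation of the transitions at $n=3$ remains unproved.

---

For the planar spin models that describe ⁴He films, the existence of a Kosterlitz–Thouless (KT) phase has been a theorem since the work of Fröhlich and Spencer [1]. Much less has been proved for ³He. Thin films of ³He are in the A phase [2], whose order parameter carries an Ising chirality [3] and a spin vector $\mathbf d$ in addition to the condensate phase $\theta$.

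Kawamura [4] introduced a lattice model with all three variables. His simulations indicated that the chirality orders at $T_{c1}\simeq0.753J$, that $e^{2i\theta}$ acquires algebraic order at $T_{c2}\simeq0.692J$, and that $\mathbf d$ stays disordered. A superfluid of this paired kind was discussed by Korshunov for $p$-wave pairing, and later by Mukerjee, Xu and Moore for spinor condensates [5]. In the XY–Ising model, which has no $\mathbf d$-vector, two separate transitions are supported by heuristic arguments and large simulations [6].

The closest rigorous results concern abelian models. Yuan [7] bounded the phase correlation of the XY–Ising model by its chiral correlation. This restricts the order of the transitions but does not separate them. KT phases are known for mixtures of Villain interactions and for rotators on percolation clusters [8,9]. These results do not directly cover Kawamura's model. At fixed $\mathbf d$ its phase couplings have both signs, and integrating out $\mathbf d$ produces many-body interactions. The recent proof of exponential decay in $O(n)$ models [10] likewise assumes nonnegative couplings.

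In this Letter, I prove the full sequence of phases found in Ref. [4] when the number $n$ of spin components is large but finite. The normal and superfluid phases are established for all $n\ge3$.

The Hamiltonian is

$$\mathcal H=-J\sum_{\langle ij\rangle}(1+\tau_i\tau_j)\cos(\theta_i-\theta_j)\,\mathbf d_i\cdot\mathbf d_j ,\tag{1}$$

where $\tau_i=\pm1$ and $\mathbf d_i$ is a unit vector in $\mathbb R^n$. The sites form a box $\Lambda\subset\mathbb Z^2$ with free boundary conditions. Set $k_B=1$ and

$$b=\frac{2J}{T},\qquad \kappa=\frac{b^2}{4n}=\frac{J^2}{nT^2}.$$

For a bond $e=ij$, write $\delta_e=(1+\tau_i\tau_j)/2$, $\theta_e=\theta_i-\theta_j$ and $X_e=\cos\theta_e\,\mathbf d_i\cdot\mathbf d_j$. The Boltzmann weight is then $\prod_e e^{b\delta_eX_e}$. I write $\phi=2\theta$, and $[\,\cdot\,]$ for an average over independent uniform variables.

The chirality, phase, spin and condensate are probed by

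$$C_\tau=\langle\tau_x\tau_y\rangle,\qquad C_\theta=\langle\cos(\phi_x-\phi_y)\rangle,$$

$$C_d=\langle(\mathbf d_x\cdot\mathbf d_y)^2\rangle-\tfrac1n,\qquad C_\psi=\langle\delta_{\tau_x\tau_y}\cos(\theta_x-\theta_y)\,\mathbf d_x\cdot\mathbf d_y\rangle .$$

Exponential decay is always meant uniformly in $\Lambda$. Long-distance lower bounds refer to the lower limit as $\Lambda\uparrow\mathbb Z^2$. The letters $c,C$ denote positive absolute constants.

Let $G^{I}_\beta$ and $G^V_\beta$ be the Ising and Villain two-point functions on $\Lambda$. The Ising critical point is $e^{2\beta}=1+\sqrt2$. The Villain bond weight is $v_{1/\beta}$, where

$$v_t(\phi)=\sum_{m\in\mathbb Z}e^{-m^2t/2}e^{im\phi},\qquad v_\infty=1 .$$

**Theorem 1.** *There is an absolute constant $\kappa_0$ such that the following hold for every $n\ge3$.*

*(a) If $\kappa\le1/400$, then $C_\tau$ and $C_\theta$ decay exponentially.*

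*(b) At every temperature, $0\le C_\theta\le C_\tau$ and $C_\tau\ge G^I_\beta$, where $e^{2\beta}=[e^{bX_e}]$. In particular, there is chiral long-range order for $\kappa\ge3/2$. For $n=3$ it holds for $T\le0.598J$.*

*(c) If $\kappa\ge\kappa_0$, then $C_\theta\ge G^V_\beta$ with $\beta=cb^2/(n+4b)$. At distance $r$,*

$$\mathrm{const}\cdot r^{-C(n+b)/b^2}\le C_\theta\le\mathrm{const}\cdot r^{-1/(\pi b)},\tag{2}$$

*with positive prefactors depending on $n$ and $T$.*

**Theorem 2.** *There is a finite $n_0$ such that the following hold for every $n\ge n_0$.*

*(a) There is chiral long-range order for $\kappa\ge3/4$.*

*(b) $C_\theta$ decays exponentially for $\kappa\le7/8$.*

*(c) $C_d$ and $C_\psi$ decay exponentially for $\kappa\le n/400$.*

For large $n$, the theorems give three distinct phases.

| Range | Chirality | Phase | Spin | State |
|---|---|---|---|---|
| $\kappa\le1/400$ | disordered | disordered | disordered | normal |
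| $3/4\le\kappa\le7/8$ | ordered | disordered | disordered | pure chiral |
| $\kappa_0\le\kappa\le n/400$ | ordered | algebraic | disordered | paired superfluid |

Let $T_{c1}$ be the supremum of the temperatures with chiral long-range order. Let $T_{c2}$ be the supremum of those at which $C_\theta$ fails to decay exponentially. For $n\ge n_0$,

$$\frac{J}{\sqrt{\kappa_0n}}\le T_{c2}\le J\sqrt{\frac8{7n}}<J\sqrt{\frac4{3n}}\le T_{c1}\le\frac{20J}{\sqrt n}.\tag{3}$$

Hence $T_{c1}/T_{c2}\ge\sqrt{7/6}>1.08$.

The proofs use three standard facts.

(i) A function of angles and Ising variables is of *positive type* if its Fourier coefficients are nonnegative and summable. Products and exponentials of such functions are of positive type, and $[FG]\ge[F][G]$.

(ii) Suppose that the logarithm of a Boltzmann weight is a nonnegative combination of real parts of characters of such variables. Then the expectation of the real part of any character increases with the coefficients (Ginibre). Also, the two-point function of a ferromagnetic XY model bounds the modulus of that of any XY model with weaker couplings and arbitrary phase shifts [11].

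(iii) For a random bond set, call the conditional ratio $P(e\text{ open})/P(e\text{ closed})$, given the other bonds, the *odds* of $e$. If the odds in one model at $\omega$ are at least those in another at $\omega'$ whenever $\omega\supset\omega'$, the first model stochastically dominates the second (Holley [12]).

I also use $I_0(y)=[e^{y\cos\theta}]\ge e^{y/2}/3$ for $y\ge0$, which follows by keeping only $|\theta|\le\pi/3$.

I begin with the ordering of the chirality.

*Proof of Theorems 1(b) and 2(a).* Write $e^{b\delta_eX_e}=1+\delta_e(e^{bX_e}-1)$, expand, and sum over $\tau$. A bond set $\omega$ with $k(\omega)$ clusters receives the weight

$$2^{k(\omega)}W(\omega),\qquad W(\omega)=\Big[\prod_{e\in\omega}(e^{bX_e}-1)\Big].$$

Put $f=[e^{bX_e}]$. I claim that

$$W(\omega\cup e)\ge(f-1)W(\omega)\qquad(e\notin\omega).\tag{4}$$

After the exponentials are expanded in powers, the $\theta$ and $\mathbf d$ averages factorize. Fact (i) handles the $\theta$ average. It remains to show

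$$[P\,(\mathbf d_i\cdot\mathbf d_j)^m]\ge[P]\,[(\mathbf d_i\cdot\mathbf d_j)^m]\ge0\tag{5}$$

for any product $P$ of scalar products of spins.

Put $\zeta=d^1+id^2$. A product of scalar products has nonnegative coefficients as a polynomial in the variables $\zeta,\bar\zeta,d^3,\dots,d^n$ at the various sites. Every monomial in these variables has a nonnegative spherical average. This gives the second inequality in (5).

The kernel $(\mathbf d\cdot\mathbf d')^m$ is rotation invariant and positive semidefinite. It therefore equals its mean plus a nonnegative combination of terms $h(\mathbf d)h(\mathbf d')$, with $h$ a real spherical harmonic. By Schur's lemma, $[P\,h(\mathbf d_i)h(\mathbf d_j)]=\lambda_\ell[h^2]$, where $\lambda_\ell$ is the same for all harmonics of degree $\ell$. The choice $h=\zeta^\ell+\bar\zeta^\ell$ shows that $\lambda_\ell\ge0$. This proves (5) and (4).

The weights of $\omega$ are thus positive, and $C_\tau$ is the probability that $\omega$ connects $x$ to $y$. By (4), the odds of a bond are at least $f-1$ if its ends are already connected, and at least $(f-1)/2$ otherwise. These are the odds of the Ising random-cluster model with $e^{2\beta}=f$. Fact (iii) gives $C_\tau\ge G^I_\beta$.

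Explicitly,

$$f=\sum_{k\ge0}\binom{2k}{k}\frac{(\kappa/2)^k}{k!}\prod_{j<k}\Big(1+\frac{2j}n\Big)^{-1}\ge1+\kappa .\tag{6}$$

This increases with $\kappa$ and exceeds $1+\sqrt2=2.4142\ldots$ for $\kappa\ge3/2$. For $n=3$ it equals $\sum_k(b^2/4)^k/\{(2k+1)\,k!^2\}$, whose first five terms exceed $2.416$ at $b=3.34$. This covers $T\le0.598J$. As $n\to\infty$, $f$ tends to $e^\kappa I_0(\kappa)$, which exceeds $2.42$ at $\kappa=3/4$. This proves Theorem 2(a).

To compare $C_\theta$ with $C_\tau$, expand each bond factor in powers $(\delta_eX_e)^{k_e}$. The $\tau$ and $\mathbf d$ averages are nonnegative. So are the phase averages

$$N_p=\Big[e^{ip(\phi_x-\phi_y)}\prod_e\cos^{k_e}\theta_e\Big]=N_{-p},$$

which vanish unless every vertex has even degree in the multigraph $k$.

In the even case put $z_i=e^{i\phi_i}$. Up to a common factor, the $N_p$ are consecutive coefficients in $(z_x,z_y)$ of $\prod_e(z_i+z_j)^{k_e}$, with the powers of all other variables fixed. This polynomial does not vanish when all $z_i$ lie in the upper half-plane. Differentiation and substitution of real values preserve that property, or give the zero polynomial [13]. The $N_p$ are therefore the coefficients of a real-rooted polynomial, or are all zero. Newton's inequality gives $N_1^2=N_1N_{-1}\le N_0^2$. Moreover, $N_1=0$ unless $k$ connects $x$ to $y$. Summing over $k$ gives $0\le C_\theta\le C_\tau$. ∎

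Next I show that the phase is still disordered after the chirality has ordered.

*Proof of Theorems 1(a) and 2(b).* Call an even site, together with its bonds and neighbors, a *star*. The stars partition the bonds, and each star meets at most eight others. If stars are selected independently with probability $p$, their bonds are therefore dominated by independent bond percolation of density $p^{1/4}$.

Integrate out $\mathbf d_i$ on the even sites. With $t_e=b\delta_e\cos\theta_e$, the star of $i$ contributes

$$F_i=\sum_{k\ge0}\frac{u_i^k}{k!}\prod_{j<k}\Big(1+\frac{2j}n\Big)^{-1},\qquad u_i=\frac1{2n}\Big|\sum_{j\sim i}t_{ij}\mathbf d_j\Big|^2\le32\kappa .\tag{7}$$

Clearly $1\le F_i\le e^{u_i}$.

For Theorem 1(a), given the remaining variables, mark the stars independently with probabilities $1-1/F_i\le32\kappa$. Given the marks, the weight is $\prod_{\rm marked}(F_i-1)$. It is invariant under flipping $\tau$, or rotating $\theta$, on any one cluster of marked stars or at any site outside them. Both correlations are thus bounded by the probability that a chain of marked stars joins $x$ to $y$. This decays exponentially because $8\cdot32\kappa<1$.

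For Theorem 2(b), let $\kappa\le7/8$ and $n\ge2048$. The product in (7) is at least $1-k(k-1)/n$, so $F_i\ge e^{u_i}(1-u_i^2/n)$. Hence $|\ln F_i-u_i|\le2048/n$. Separating the diagonal terms of $u_i$, the weight becomes

$$\prod_e e^{\kappa\delta_e(1+\cos\phi_e)}\prod_{i\ \rm even}e^{U_i},\tag{8}$$

$$|U_i|\le M_i:=4\sum_{\{j,k\}}|\mathbf d_j\cdot\mathbf d_k|+\frac{2048}n\le25 .$$

The sum runs over pairs of distinct neighbors of $i$. The function $U_i$ depends on the angles only through the differences $\theta_e$ within the star.

Now mark the stars with probabilities $1-e^{-M_i-U_i}\le2M_i$. An unmarked star contributes the factor $e^{-M_i}$, which does not depend on the angles.

These marks are rare. Fix $i$ and condition on $\tau$, on $\theta$, on the odd spins outside its star, and on the marks of all stars not meeting it. The at most four remaining spins enter at most nine factors $e^{U}$. Their joint density relative to the uniform law is therefore at most $e^{450}$, whatever $n$ is. Since $[\,|\mathbf d\cdot\mathbf d'|\,]\le n^{-1/2}$, the conditional probability of a mark at $i$ is at most $C/\sqrt n$.

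The Liggett–Schonmann–Stacey theorem [14] converts a bound of this form, on a graph of bounded degree, into domination by independent marks whose density tends to zero with the bound. The set $\omega$ of bonds in marked stars is thus dominated by bond percolation of some density $\epsilon_n\to0$, uniformly in $\Lambda$ and $\kappa\le7/8$.

Condition on $\tau$, the odd spins, the marks, and the differences $\theta_e$ for $e\in\omega$. One angle remains for each cluster of $\omega$. By (8), the doubled angles form an XY model on the contracted graph $\Lambda/\omega$, with phase shifts and with couplings at most $7/8$. Fact (ii) bounds its correlation by that of the ferromagnet with coupling $7/8$.

On any finite graph, the XY correlation at coupling $2\beta$ is at most the Ising correlation at coupling $\beta$ (Aizenman and Simon [15]). Therefore

$$C_\theta\le E\,S(\omega),$$

where $S(\omega)$ is the Ising correlation on $\Lambda/\omega$ at coupling $7/16$. By (ii), $S$ increases with $\omega$.

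Finally, consider Ising spins $s_i$ with bond weight

$$e^{7s_is_j/16}\,(1+\lambda\mathbf 1_{s_i=s_j}),\qquad\lambda=\frac{2\epsilon_n}{1-\epsilon_n}.$$

Expanding the second factor expresses their correlation as $E\,S(\omega')$. The odds in $\omega'$ equal $\lambda$ times the probability that two spins of a ferromagnet agree, so they are at least $\lambda/2$. Thus $\omega'$ dominates percolation of density $\epsilon_n$, and

$$C_\theta\le G^I_\beta,\qquad e^{2\beta}=e^{7/8}(1+\lambda).\tag{9}$$

Since $e^{7/8}<2.40$, this Ising model is strictly above its critical temperature for large $n$. Its correlation decays exponentially. ∎

I now turn to the low-temperature phase, for arbitrary $n\ge3$. Fixing the absolute values of the spin components leaves an abelian ferromagnet with random couplings. The aim is to compare that ferromagnet with a Villain model. The first lemma is Ginibre's duplication argument [11] in kernel form.

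For real, even, continuous functions on the circle, write $w\succeq w'$ if $w(\alpha-\alpha')\,w'(\alpha+\alpha')$ is a positive semidefinite kernel in $(\alpha,\alpha')$. For fixed $w'$, this relation is preserved by nonnegative mixtures of the functions $w$.

**Lemma 1.** *If two rotator models have nonnegative bond weights with $w_e\succeq w_e'$ for every $e$, then $\langle\cos(\phi_x-\phi_y)\rangle_w\ge\langle\cos(\phi_x-\phi_y)\rangle_{w'}$.*

*Proof.* Write the difference as an integral over two copies. Substitute $\phi=\alpha-\alpha'$ and $\phi'=\alpha+\alpha'$, which preserves the uniform measure. The difference of the observables becomes $2\sin(\alpha_x-\alpha_y)\sin(\alpha'_x-\alpha'_y)$. The integrand is a product of positive semidefinite kernels, so its integral is nonnegative. ∎

**Lemma 2.** *Let $0<\sigma\le1$ and $w=\int v_t\,\nu(dt)$, where $\nu$ is a signed measure on $(0,\infty]$ with $\int v_t(0)\,|\nu|(dt)<\infty$. Suppose that $\nu$ is nonnegative and nonzero on $(0,\sigma]$, and that*

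$$|\nu|((\sigma,\infty])\le\epsilon(\sigma)\,\nu((0,\sigma]),\qquad\epsilon(\sigma):=\tfrac12e^{-5/\sigma}.$$

*Then $w\succeq v_{2\sigma}$.*

*Proof.* Put $R=\int_{t>\sigma}v_t\,\nu(dt)/\nu((0,\sigma])$. Then $w=\int_{t\le\sigma}(v_t+R)\,\nu(dt)$, so it suffices to treat $v_t+R$ with $t\le\sigma$. Its Fourier coefficients are $e^{-m^2t/2}(1+\rho_m)$, with $|\rho_m|\le\epsilon(\sigma)$.

Put $t'=2\sigma-t\ge\sigma$. The kernel in question is $\sum M_{kl}e^{ik\alpha-il\alpha'}$, summed over $k\equiv l\pmod2$, where

$$M_{kl}=e^{-k^2t/4}\,e^{-l^2t/4}\,e^{-(k-l)^2t'/8}\,(1+\rho_{(k+l)/2}).\tag{10}$$

The first two factors do not affect positivity. On each parity class, the Toeplitz matrix $e^{-(k-l)^2t'/8}$ has symbol $v_{t'}$, so it is bounded below by $\min v_{t'}$. The symmetric matrix containing $\rho$ has absolute row sums, and hence norm, at most $\epsilon(\sigma)\max v_{t'}$.

It remains to check that $\min v_{t'}/\max v_{t'}\ge\epsilon(\sigma)$. This ratio increases with $t'$ because $v$ is a heat kernel. Poisson summation gives $\min v_\sigma\ge\sqrt{2\pi/\sigma}\,e^{-\pi^2/(2\sigma)}$. The Fourier series gives $\max v_\sigma\le2\sqrt{2\pi/\sigma}$. Since $\pi^2/2<5$, the bound follows. ∎

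The same computation with $\rho=0$ and $t'=0$ gives $v_t\succeq v_t$. Also $v_t\succeq1$ and $1\succeq1$. By Lemma 1, Villain correlations increase when bonds are added.

**Lemma 3.** *Let $Y$ be a bounded real random variable and $w(\phi)=E\cosh(Y\cos\frac\phi2)$. If $K$ exceeds an absolute constant and $[w]\ge e^K$, then $w-1\succeq v_{256/K}$.*

*Proof.* I use the Hartman–Watson representation [16], which also underlies the Villain mixtures of Ref. [8]. For $y>0$, run a planar Brownian motion $B$ from the point $1$ for time $1/y$, conditioned to end on the unit circle. Its final angle has density $e^{y\cos\theta}/(2\pi I_0(y))$. Given the radial path, this angle is a wrapped Gaussian of variance $H=\int|B_s|^{-2}ds$. Hence $e^{y\cos\theta}=I_0(y)\,E_y v_H(\theta)$. Averaging over $\theta$ and $\theta+\pi$ gives

$$\cosh(y\cos\tfrac\phi2)=I_0(y)\,E_y v_{4H}(\phi).\tag{11}$$

The final angle has $|\theta|>\pi/2$ with probability at most $1/I_0(y)$. Otherwise, the component of $B$ along $e^{i\theta/2}$ is a Brownian bridge with both ends above $0.7$. By reflection, it reaches $1/4$ with probability at most $e^{-2(0.45)^2y}$. If it does not, then $H\le16/y$. Thus

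$$P_y(H>16/y)\le4e^{-2y/5}.$$

Average (11) over $y=|Y|$. This represents $w$ as a mixture of Villain weights, of total mass $[w]$. Take $\sigma=128/K$. The values $|Y|<K/2$ contribute mass at most $e^{K/2}$. The other values contribute mass at most $4e^{-K/5}[w]$ to $(\sigma,\infty]$. Subtracting $1$ adds a negative unit mass at $t=\infty$.

The measure $\nu$ representing $w-1$ therefore satisfies

$$|\nu|((\sigma,\infty])\le6e^{-K/5}[w],\qquad\nu((0,\sigma])\ge(1-6e^{-K/5})[w].$$

Since $5/\sigma=5K/128<K/5$, Lemma 2 applies for large $K$. ∎

Write $d_i^\mu=s_i^\mu a_i^\mu$, with $s_i^\mu=\pm1$ and $a_i^\mu\ge0$. At fixed moduli $a$, the Boltzmann weight is

$$\prod_{e=ij}\prod_\mu\exp\big(B_e^\mu\,\delta_e\,s_i^\mu s_j^\mu\cos\theta_e\big),\qquad B^\mu_e=b\,a_i^\mu a_j^\mu .\tag{12}$$

Let $Z(a)$ be its average over $\tau,\theta,s$. The law of $a$ has density proportional to $Z(a)$ relative to the uniform law. Define

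$$w_e(\phi)=\prod_\mu\cosh\big(B_e^\mu\cos\tfrac\phi2\big),\qquad N=n+4b,\qquad g=\frac{b^2}N .$$

The function $w_e$ has the form required in Lemma 3, with $Y=\sum_\mu\pm B_e^\mu$ and independent fair signs. The next lemma shows that a bond is almost always strong, however the surrounding moduli are arranged.

**Lemma 4.** *There is an absolute $c_1>0$ with the following property. If $g$ exceeds an absolute constant and $K=c_1g$, then for every bond $e=ij$,*

$$P\big([w_e]<e^K\ \big|\ a_k,\ k\ne i\big)\le e^{-K}.$$

*Proof.* Put

$$\ell_\mu=\frac{b\,a_j^\mu}{\sqrt N},\qquad r_\mu=\frac{\max(1,\ell_\mu)}{16\sqrt N}.$$

Then $\sum\ell_\mu^2=g$. Since $g\le b/4$, also $\sum r_\mu^2\le1/256$. Call the component $\mu$ *deficient* if $a_i^\mu\le r_\mu/52$. I first show that, for every set $\Sigma$ of components, the conditional law satisfies

$$P(\text{all }\mu\in\Sigma\text{ are deficient})\le\prod_{\mu\in\Sigma}\tfrac14e^{-\ell_\mu^2/256}.\tag{13}$$

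The event is empty if $\Sigma$ contains every component. Otherwise write $a_i=(\xi,\sqrt{1-|\xi|^2}\,\hat a)$, where $\xi$ collects the components in $\Sigma$. Condition also on the unit vector $\hat a$. The density of $\xi$ is proportional to

$$(1-|\xi|^2)^{(n-|\Sigma|-2)/2}\,Z(a).$$

Compare any $\xi\in\prod_{\mu\in\Sigma}[0,r_\mu/52]$ with any $\xi'\in\prod_{\mu\in\Sigma}[r_\mu/2,r_\mu]$. Passing from $\xi$ to $\xi'$ has three effects.

First, the geometric factor is multiplied by at least $e^{-n|\xi'|^2}$.

Second, the couplings at $i$ with $\mu\notin\Sigma$ decrease. By the Cauchy–Schwarz inequality, their total decrease over the four bonds is at most $4b|\xi'|^2$. This multiplies $Z$ by at least $e^{-4b|\xi'|^2}$.

Third, the couplings at $i$ with $\mu\in\Sigma$ increase. By (i), raising one coupling by $\Delta$ multiplies $Z$ by at least $(1+I_0(\Delta))/2\ge\max(1,e^{\Delta/2}/6)$. On the bond $e$, the increase is $\Delta\ge b\,a_j^\mu r_\mu/4\ge\ell_\mu^2/64$.

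Now $N|\xi'|^2\le\sum_{\mu\in\Sigma}(1+\ell_\mu^2)/256$. Altogether, the density is multiplied by at least $\prod_{\mu\in\Sigma}\frac16e^{(\ell_\mu^2-1)/256}$. The second box has $26^{|\Sigma|}$ times the volume of the first. Since $6e^{1/256}/26<1/4$, this proves (13).

Let $D$ be the sum of $\ell_\mu^2$ over the deficient components. Expanding the exponential as a product over components and using (13),

$$Ee^{D/256}\le\prod_\mu\Big(1+\tfrac14\big(1-e^{-\ell_\mu^2/256}\big)\Big)\le e^{g/1024}.$$

Therefore $P(D>g/2)\le e^{-g/1024}$.

A component that is not deficient has $B_e^\mu\ge\ell_\mu\max(1,\ell_\mu)/832$. Since $\ln\cosh y\ge\frac13\min(y^2,y)$ for $y\ge0$, it has $\ln\cosh(B_e^\mu/2)\ge c\,\ell_\mu^2$. Finally, $|\cos\frac\phi2|\ge\frac12$ with probability $2/3$. On the event $D\le g/2$, it follows that $[w_e]\ge\frac23e^{cg/2}$. A sufficiently small $c_1$ gives the claim. ∎

*Proof of Theorem 1(c).* Since $g\ge\min(2\kappa,b/8)$ and $b\ge\sqrt\kappa$, a large $\kappa_0$ makes $K=c_1g$ as large as needed, uniformly in $n$.

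Call a bond *strong* if $[w_e]\ge e^K$. Given all moduli except $a_i$, the star of an even site $i$ contains a bond that is not strong with probability at most $4e^{-K}$. The status of the other stars does not depend on $a_i$. The bonds that are not strong are therefore dominated by percolation of density $(4e^{-K})^{1/4}$.

Fix $a$. Multiply each term in the exponent of (12) by its own auxiliary Ising variable, placed in an external field. An infinite field reproduces (12). By (ii), the phase correlation can only decrease if this field is set to zero and the bonds that are not strong are deleted. Summing over the auxiliary variables then leaves the weight

$$1+\delta_e\big(w_e(\phi_e)-1\big)$$

on each strong bond.

Expand this product and sum over $\tau$. A set $\omega$ of strong bonds has weight $2^{k(\omega)}[\prod_{e\in\omega}(w_e-1)]$. Each $w_e-1$ is nonnegative and of positive type. By (i), the odds of a strong bond are at least $(e^K-1)/2$. Its conditional probability of being closed is thus at most $2e^{-K}$.

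Put $\sigma=256/K$, and let $V(\omega)$ be the Villain correlation with weight $v_\sigma$ on $\omega$. By Lemmas 1 and 3, the phase correlation given $a$ and $\omega$ is at least $V(\omega)$. This function increases with $\omega$. For large $K$,

$$(4e^{-K})^{1/4}+2e^{-K}\le q:=e^{-K/5}.$$

Averaging over $\omega$ and $a$ therefore gives

$$C_\theta\ge E_{1-q}V,\tag{14}$$

where $E_{1-q}$ refers to independent bonds that are open with probability $1-q$.

To remove the dilution, I compare it with an annealed dilution, a strategy used by Dario and Garban for the XY model [9]. Consider the bond weight $v_\sigma+\epsilon(\sigma)$. Expanding it expresses the correlation as $E\,V(\omega')$. The odds in $\omega'$ are at most

$$v_\sigma(0)/\epsilon(\sigma)\le C\sqrt K\,e^{5K/256}\le(1-q)/q .$$

Hence $E_{1-q}V\ge E\,V(\omega')$. On the other hand, Lemma 2 gives $v_\sigma+\epsilon(\sigma)\succeq v_{2\sigma}$. Lemma 1 and (14) now yield

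$$C_\theta\ge G^V_{K/512}.\tag{15}$$

For large $\beta$, the infinite-volume Villain correlation is at least $\mathrm{const}\cdot r^{-C/\beta}$ [1]; sharp asymptotics are given in Ref. [17]. This proves the lower bound in (2).

The upper bound is the McBryan–Spencer argument [18]. At fixed $\tau$ and $\mathbf d$, the phase couplings have modulus at most $b$. Shift $\theta_j\to\theta_j+i\chi_j$, with $\chi_j=(\pi b)^{-1}\ln_+\!\big(r/(1+|j-x|)\big)$. Then

$$\ln C_\theta\le-2(\chi_x-\chi_y)+b\sum_{\langle ij\rangle}\big(\cosh(\chi_i-\chi_j)-1\big)\le-\frac{\ln r}{\pi b}+O(1).\qquad∎$$

It remains to treat the $\mathbf d$-vector.

*Proof of Theorem 2(c).* The hypothesis means $b\le n/10$. Fix $\tau$ and $\theta$. Given its neighbors, a spin has density proportional to $e^{\mathbf h\cdot\mathbf d}$, with $|\mathbf h|\le2n/5$. The Bakry–Émery curvature of this measure is at least $n-2-|\mathbf h|\ge n/2$ for $n\ge20$. A 1-Lipschitz function therefore has variance at most $2/n$ [19].

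Interpolating between two fields, the mean of such a function changes by at most $(2/n)|\mathbf h-\mathbf h'|$. The Dobrushin coefficients in the Wasserstein metric thus sum to at most $8b/n<1$. Under this condition, covariances of single-site Lipschitz functions decay exponentially [20], uniformly in $\Lambda$, $\tau$ and $\theta$. By $O(n)$ symmetry, $d^\mu$ and $d^\mu d^\nu-\delta_{\mu\nu}/n$ have conditional mean zero. The bounds on $C_\psi$ and $C_d$ follow. ∎

The proof also identifies why the transitions separate. Kawamura attributed the wide chiral phase to spin fluctuations, and derived at high temperature an effective XY–Ising model with equal couplings $K_1=K_2$ [4]. The first product in (8) is that model, with $K_1=K_2=\kappa/2$. For large $n$, the corrections to it stay small throughout the window $3/4\le\kappa\le7/8$. The disordered spins give the chirality a stiffness that survives without phase coherence. The same arguments, with no marked stars, prove that the effective model itself has a pure chiral phase in this window.

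Finally, I state what follows for ³He. At $n=3$, the model (1) has a normal phase, and a low-temperature phase with chiral order and algebraic order of $e^{2i\theta}$. By (2), the decay exponent lies between two constant multiples of $T/J$ as $T\to0$. By Theorem 1(b), which extends Yuan's inequality [7] to the model with spin, phase coherence cannot appear while the chiral correlation decays exponentially.

The strict inequality $T_{c2}<T_{c1}$ is proved only for $n\ge n_0$, and the $n_0$ supplied by the argument is very large. At $n=3$, the intermediate phase therefore still rests on simulation. Spin disorder is proved here only for large $n$ and $T\ge20J/n$. The universality classes are not determined, so the nonstandard exponent $\eta_\theta\simeq0.45$ reported at $T_{c2}$ in Ref. [4] is neither confirmed nor excluded.

---

[1] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

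[2] P. J. Heikkinen *et al.*, arXiv:2409.12901.

[3] D. L. Stein and M. C. Cross, Phys. Rev. Lett. **42**, 504 (1979).

[4] H. Kawamura, Phys. Rev. Lett. **82**, 964 (1999); cond-mat/9812356.

[5] S. E. Korshunov, Sov. Phys. JETP **62**, 301 (1985); S. Mukerjee, C. Xu and J. E. Moore, Phys. Rev. Lett. **97**, 120406 (2006).

[6] S. E. Korshunov, Phys. Rev. Lett. **88**, 167007 (2002); M. Hasenbusch, A. Pelissetto and E. Vicari, J. Stat. Mech. P12002 (2005).

[7] A. C. Yuan, arXiv:2308.06988.

[8] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.

[9] P. Dario and C. Garban, arXiv:2311.16546; P. Dario, D. van Engelenburg and C. Garban, arXiv:2604.24743.

[10] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026); see also J. Ding, F. Huang and P. Yang, arXiv:2611.04908.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); A. Messager, S. Miracle-Solé and C. Pfister, *ibid.* **58**, 19 (1978).

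[12] R. Holley, Commun. Math. Phys. **36**, 227 (1974); G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Ch. 2.

[13] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] M. Aizenman and B. Simon, Phys. Lett. A **76**, 281 (1980).

[16] P. Hartman and G. S. Watson, Ann. Probab. **2**, 593 (1974); M. Yor, Z. Wahrsch. Verw. Gebiete **53**, 71 (1980).

[17] J. Park and W. Wu, arXiv:2610.10083.

[18] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[19] D. Bakry and M. Émery, Lecture Notes in Math. **1123**, 177 (1985).

[20] H. Föllmer, J. Funct. Anal. **46**, 387 (1982).
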